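\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\val}{\mathit{val}}
\newcommand{\su}{\hat{u}}
\newcommand{\dmax}{\hat{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\rt}{\mathit{root}}
\newcommand{\idle}{\mathit{idle}}
\newcommand{\cov}{\mathit{cov}}
\newcommand{\Clock}{\mathit{Clock}}
\newcommand{\Copy}{\mathit{Copy}}
\newcommand{\Coin}{\mathit{Coin}}
\newcommand{\EXP}{\textbf{EXPTIME}}

\title{The Complexity of Strategy Synthesis\\ in Adversarial Patrolling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
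\maketitle

\begin{abstract}
In an adversarial patrolling game, a defender walks randomly through a digraph. An attacker, who knows her strategy and watches her moves, chooses when and where to strike. Br\'azdil, Hlin\v{e}n\'y, Ku\v{c}era, \v{R}eh\'ak and Abaffy proved that an optimal strategy exists, that an $\eps$-optimal one can be computed in exponential time, and that approximating the value with error below $1/n$ is \textbf{NP}-hard for games with $n$ nodes.

We close the gap between these bounds. For fixed $\eps$ and polynomially bounded attack lengths, we compute an $\eps$-optimal strategy in time $2^{O(n\log^3 n)}$. The earlier bound was $2^{O(n^4\log n)}$ already for linear attack lengths. Conversely, approximating the value within some \emph{absolute constant} is \EXP-complete and unconditionally requires time $2^{n/(\log n)^{O(1)}}$. The same lower bound holds for the number of memory states of the strategy.

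For $\eps=0$ there is no algorithm at all. It is undecidable whether the value is at least $1/2$, and some game has neither a finite-memory nor a computable optimal strategy. This refutes the finite-memory conjecture of Br\'azdil et al. We also refute their conjecture on fully connected environments, and show that their upper bound on the value is asymptotically tight there without any divisibility assumption.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A guard who cannot reach every target in time has to move unpredictably. Adversarial patrolling games model this situation under the cautious assumption that the intruder knows everything except the outcomes of the guard's future random choices. Most algorithms for these games are heuristics that search for a good strategy with little memory. This paper asks what it costs to \emph{guarantee} that a strategy is optimal or nearly so.

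We use the model of Br\'azdil et al.~\cite{BHKRA}. A \emph{patrolling problem} $(U,T,\su,E,d)$ consists of a finite digraph $(U,E)$ without sinks, called the \emph{environment}, a set $T\subseteq U$ of \emph{targets}, an initial node $\su\in T$, and \emph{attack lengths} $d:T\to\N$. We put $\dmax=\max_{u\in T} d(u)$. The defender starts in $\su$ and traverses one edge per step. Her \emph{strategy} $\sigma$ assigns to each \emph{history}, i.e., finite walk, a distribution on the successors of its last node. The attacker may launch one attack, at a moment and a target $u$ that depend on the history. The attack is \emph{discovered} if the defender visits $u$ in one of the next $d(u)$ steps.

The value $\val(\sigma)$ is the infimum, over the attacker's strategies, of the probability that there is no undiscovered attack. The value of the problem is $\val=\sup_\sigma\val(\sigma)$. A strategy is \emph{$\eps$-optimal} if its value is at least $\val-\eps$, and \emph{optimal} if this holds with $\eps=0$.

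By \cite{BHKRA}, an optimal strategy always exists, and a finite-memory $\eps$-optimal strategy is computable in time
\begin{equation}\label{eq-old}
  \bigl(\dmax\,|U|/\eps\bigr)^{O(\dmax^2|U|^2)} .
\end{equation}
The same paper shows that approximating $\val$ with error below $1/|U|$ is \textbf{NP}-hard. Deciding whether $\val=1$ is \textbf{PSPACE}-complete by a theorem of Ho and Ouaknine \cite{HO}. These are still the lower bounds quoted in recent work \cite{KMR}, and neither says anything about a constant error.

Two conjectures were left open in \cite{BHKRA}. The first says that finite memory suffices for optimal play. The second says that the Euclid-like decomposition algorithm of that paper is optimal when $E=U\times U$ and all attack lengths are equal.

\medskip\noindent
\textbf{Two simple examples.}
Suppose that, from the current node, at most one of two targets can be reached in time. If each must be protected with probability $1/2$, then one of them must be reached \emph{surely}, and the choice between them must be a fair coin. So a probabilistic requirement can force both a sure event and a random one. Our lower bounds are built from tight counts of this kind.

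Now take $96$ targets with attack length $64$ in a fully connected environment. The algorithm of \cite{BHKRA} mixes a cycle on $64$ targets, with weight $x$, and a cycle on the other $32$, where $x=1-x^2$. Its value is $x=(\sqrt5-1)/2<0.619$. Instead, split the targets into $12$ groups of $8$. Serve the groups cyclically, visiting $5$ distinct random members of a group in its turn. Any $64$ consecutive steps contain a complete turn of every group, so the value is at least $5/8=0.625$. Thus the second conjecture is false.

\medskip\noindent
\textbf{Our contribution.}
\begin{itemize}
\item[\textbf{A.}] The exponent $\dmax^2|U|^2$ in \eqref{eq-old} can be replaced by $|T|\cdot\min\{\dmax,\ \eps^{-1}\log^2(2\dmax)\}$.
\item[\textbf{B.}] For an absolute constant $\eps_0>0$, distinguishing $\val=1/2$ from $\val<1/2-\eps_0$ is \EXP-complete. For small fixed $\eps$ and $\dmax=O(|U|)$, both the time and the memory in \textbf{A} are optimal up to a polylogarithmic factor in the exponent.
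\item[\textbf{C.}] It is undecidable whether $\val\geq1/2$. Some patrolling problem has no finite-memory optimal strategy and no computable one.
\item[\textbf{D.}] In fully connected environments, the upper bound on $\val$ from \cite{BHKRA} is attained up to a factor that tends to $1$ as the shortest attack length grows.
\end{itemize}

\noindent
\emph{Comments on \textbf{A}.}
We keep the idea of \cite{BHKRA} of searching for a closed set of local plans. A plan in \cite{BHKRA} stores $\dmax$ probabilities per target. We show that $O(\eps^{-1}\log^2(2\dmax))$ suffice, by merging entries in levels as in streaming summaries \cite{MP,DGIM}. In particular, for fixed $\eps$ the time stays singly exponential when attack lengths are written in binary, whereas \eqref{eq-old} is then doubly exponential.

\smallskip\noindent
\emph{Comments on \textbf{B} and \textbf{C}.}
As in \cite{HO}, the defender repeatedly crosses a graph that encodes a formula, and attack lengths tie consecutive crossings together. The new point is that we force her to randomize. The attacker can wait for any history of positive probability, so her coins act as universal choices. For \textbf{B} we protect the computation by a code and a PCP of proximity, a combination used for reconfiguration problems in \cite{HiO,GKMRW}. For \textbf{C} her transition probabilities serve as real-valued registers.

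\medskip\noindent
\textbf{Related work.}
Finite-memory strategies approach the value in richer patrolling models too \cite{KKMR}, and heuristics for choosing their memory are studied in \cite{KMR}. The decomposition method is developed further in \cite{BKR}. In a fully connected environment, the question whether $\val=1$ is pinwheel scheduling, recently shown to be \textbf{PSPACE}-complete \cite{Pin}.

The result closest to \textbf{C} is that of Bordais et al.~\cite{BBGR}. They prove undecidability of synthesis in Markov decision processes for a logic of bounded-horizon constraints imposed after every history. That setting has chance moves, labels shared by many states, and linear comparisons of probabilities. A patrolling problem has none of these, and our work lies in simulating them with single-node targets and one common threshold.

\section{The results}

\subsection{Computing $\eps$-optimal strategies}

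\begin{theorem}\label{thm-alg}
Given a patrolling problem and a rational $0<\eps\leq1/2$, one can compute a finite-memory strategy $\sigma$ and a rational $\theta$ with $\val-\eps\leq\theta\leq\val(\sigma)$ in time
\[
  \bigl(\dmax\,|U|/\eps\bigr)^{O\left(|T|\cdot\min\{\dmax,\ \eps^{-1}\log^2(2\dmax)\}\right)} .
\]
\end{theorem}

\begin{proof}[Proof sketch]
Follow an optimal strategy. At each step, record the deadline of an attack that might start at that step. Whenever too many deadlines of one target have the same level, two of them are met with nearly the same probability. We keep the earlier one and raise its level. An attack takes part in at most $\log_2\dmax$ merges, so it loses little protection. The resulting short lists can be searched exhaustively. The full proof is in Appendix~\ref{app-alg}.
\end{proof}

\subsection{A matching lower bound}

\begin{theorem}\label{thm-hard}
There are constants $\eps_0,c>0$ such that the following hold for patrolling problems with $n$ nodes and $\dmax\leq cn$.
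\begin{itemize}
\item[(a)] Distinguishing $\val=1/2$ from $\val<1/2-\eps_0$ is \EXP-complete.
\item[(b)] No deterministic algorithm makes this distinction in time $O(2^{n/\log^c n})$.
\item[(c)] For infinitely many $n$ there is a problem in which every $\eps_0$-optimal finite-memory strategy has at least $2^{n/\log^c n}$ memory states.
\end{itemize}
\end{theorem}

\begin{proof}[Proof sketch]
The play splits into rounds. In each round the defender takes either an idle path or a digraph whose Hamiltonian paths encode the steps of an alternating machine. Both contain targets, so she takes each with probability about $1/2$. When she enters the digraph, she must therefore visit nearly all of it. Her walk then decodes to a legal step. Further targets force consecutive steps to fit together and force both universal choices to occur. She may cheat with small probability, but we find a set of histories, closed under both choices, on which she does not. The full proof is in Appendices~\ref{app-rounds} and~\ref{app-hard}.
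\end{proof}

\subsection{The exact value and optimal strategies}

A strategy is \emph{computable} if an algorithm approximates $\sigma(h)(u)$ to any requested precision, given $h$ and $u$.

\begin{theorem}\label{thm-exact}
The problem whether $\val\geq1/2$ is $\Pi^0_1$-complete, and hence undecidable. Moreover, there is a patrolling problem with $\val=1/2$ in which no optimal strategy is computable and no optimal strategy is finite-memory.
\end{theorem}

\begin{proof}[Proof sketch]
We force the defender to announce a random sign vector and a uniformly random letter in every round. The mean of the vector is a function of the earlier letters. We can impose arbitrary integer affine inequalities between consecutive means. Such inequalities can evaluate Diophantine polynomials, and can require the means to separate two recursively inseparable sets. The full proof is in Appendices~\ref{app-rounds} and~\ref{app-exact}.
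\end{proof}

\subsection{Fully connected environments}

Let $T=U$ and $\rho=\sum_{u\in U}1/d(u)$. By \cite{BHKRA} we have $\val\leq1/\rho$. Equality is proved there when $E=U\times U$ and every $k$ divides the number of targets with attack length $k$. Asymptotically, the divisibility condition is not needed.

\begin{theorem}\label{thm-full}
If $T=U$, $E=U\times U$ and $d_0=\min_u d(u)$, then
$\val\geq\bigl(1-O(d_0^{-1/3})\bigr)\min\{1,1/\rho\}$.
\end{theorem}

\begin{proof}
Let $K=\lfloor d_0^{1/3}\rfloor$. We may assume $K\geq4$. Cut time into blocks of $b=K^2$ steps. An attack on $u$ lasts through at least $k(u)=\lfloor d(u)/b\rfloor-1\geq(1-2/K)\,d(u)/b$ consecutive complete blocks.

We use a rounding familiar from windows scheduling (cf.\ \cite{BL}). Round $k(u)$ down to a period $j2^i$ with $j\leq2K$. This loses a factor of at most $1+1/K$. For each $j$ separately, take the targets in order of increasing period. Assign to each a least loaded residue class of blocks modulo its period. The earlier periods divide the current one, so the load is constant on each class. Hence the maximum load stays within $1$ of the average load.

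Summing over $j$, every block receives at most $g=(1+O(1/K))\,b\rho+2K$ targets. In each block the defender visits a fresh uniformly random $b$-subset of its targets, or all of them if there are fewer. Every attack is discovered with probability at least $\min\{1,b/g\}$, which gives the bound.
\end{proof}

\section{Open problems}

The constant $\eps_0$ comes from the PCP theorem and is very small. We do not know whether approximation within $\eps$ is \EXP-hard for every fixed $\eps<1/2$. A polylogarithmic factor remains between the exponents in Theorems~\ref{thm-alg} and~\ref{thm-hard}. Finally, our reductions use directed environments with non-target nodes, and we do not know whether $\val\geq1/2$ is decidable in fully connected environments.

\appendix

\section{Definitions for the appendices}

A history is \emph{relevant} for $\sigma$ if it starts in $\su$ and has positive probability. For such a history $h$, let $F_h(u,t)$ be the probability, given $h$, of visiting $u$ in one of the next $t$ steps. Then $F_h(u,0)=0$ and
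\begin{equation}\label{eq-rec}
 F_h(u,t)=\sigma(h)(u)+\sum_{y\neq u}\sigma(h)(y)\,F_{hy}(u,t-1)\qquad(t\geq1).
\end{equation}
We call $\sigma$ \emph{$v$-safe after $h$} if $F_{h'}(u,d(u))\geq v$ for all $u\in T$ and all relevant $h'$ that have $h$ as a prefix. It is \emph{$v$-safe} if this holds for $h=\su$. Conditioning on the moment of the attack shows that a $v$-safe strategy has value at least $v$.

\begin{proposition}[{\cite[Theorem 2.1 and Appendix B]{BHKRA}}]\label{prop-safe}
Every patrolling problem has an optimal strategy, and every optimal strategy is $\val$-safe.
\end{proposition}

A strategy is \emph{finite-memory} if $\sigma(hx)$ depends only on the node $x$ and on the state that a deterministic finite automaton reaches on $h$. It induces a finite Markov chain on pairs consisting of a memory state and a node.

\begin{lemma}\label{lem-fm}
(a) A finite-memory strategy $\sigma$ is $\val(\sigma)$-safe after some relevant history.
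(b) If $\val$ is rational and some optimal strategy is finite-memory, then some optimal strategy is computable.
\end{lemma}

\begin{proof}
(a) Otherwise every reachable bottom component of the chain contains a state in which some attack is discovered with probability below $\val(\sigma)$. Such a state is reached almost surely, and the attacker can wait for it. This contradicts the definition of $\val(\sigma)$.

(b) Keep the automaton and the supports of the distributions, and regard the probabilities as unknowns. Being $\val$-safe is a finite system of polynomial equations and inequalities over $\mathbb{Q}$. It has a real solution by Proposition~\ref{prop-safe}, and therefore a real algebraic one.
\end{proof}

\section{Computing $\eps$-optimal strategies}
\label{app-alg}

Put
\[
 \Lambda=\lfloor\log_2\dmax\rfloor,\qquad k=\lceil2(\Lambda+1)/\eps\rceil,\qquad
 J=\min\{\dmax,\,k(\Lambda+1)\},\qquad Q=\lceil6\dmax|U|/\eps\rceil .
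\]

\begin{definition}
A \emph{sketch at} $x\in U$ is a family of nondecreasing functions $f(u,\cdot):\{0,\dots,d(u)\}\to\{0,1/Q,\dots,1\}$, $u\in T$, each with $f(u,0)=0$ and at most $J$ jumps. Its \emph{value} is $\min_u f(u,d(u))$.

A \emph{continuation} of $f$ consists of a distribution $\mu$ on the successors of $x$, with probabilities that are multiples of $1/Q$, and a sketch $f^y$ at each $y$ in the support of $\mu$, such that
\begin{equation}\label{eq-cont}
 f(u,t)\ \leq\ \mu(u)+\sum_{y\neq u}\mu(y)\,f^y(u,t-1)\qquad(u\in T,\ 1\leq t\leq d(u)).
\end{equation}
A set of sketches is \emph{closed} if each member has a continuation within the set.
\end{definition}

Suppose that a closed set contains a sketch at $\su$ and that all its members have value at least $\theta$. Fix a continuation of each member. The defender can remember the current sketch $f$, move according to $\mu$, and pass to $f^y$ on reaching $y$. By \eqref{eq-rec}, \eqref{eq-cont} and induction on $t$, the current sketch always satisfies $f(u,t)\leq F_h(u,t)$. So this finite-memory strategy is $\theta$-safe.

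\begin{lemma}\label{lem-sketch}
Some closed set contains a sketch at $\su$ and has only members of value at least $\val-\eps$.
\end{lemma}

\begin{proof}
Let $\sigma$ be $\val$-safe. For each relevant $h$ and each $u\in T$ we define a list $K_h(u)$ of pairs $(t,\ell)$, where $t$ is a \emph{deadline} and $\ell$ is a \emph{level}. The list $K_{\su}(u)$ consists of $(d(u),0)$. We obtain $K_{hy}(u)$ from $K_h(u)$ as follows.
\begin{itemize}
\item Decrease all deadlines by one, delete any pair with deadline $0$, and insert $(d(u),0)$.
\item While some level $\ell$ has $k+1$ pairs, with deadlines $t_0<\dots<t_k$, choose $i$ with $F_{hy}(u,t_i)-F_{hy}(u,t_{i-1})\leq1/k$. Replace $(t_{i-1},\ell)$ and $(t_i,\ell)$ by $(t_{i-1},\ell+1)$.
\end{itemize}
A pair of level $\ell$ stems from $2^\ell$ insertions made at different steps, and carries the deadline of the oldest of them. Hence the deadlines in a list are distinct. They are positive, so all these insertions took place in the last $d(u)$ steps, and $\ell\leq\Lambda$. It follows that $|K_h(u)|\leq J$.

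Let $\eta=(|U|+1)/Q$. Define the \emph{worth} of a pair by
\[
 w_h(u;t,\ell)=F_h(u,t)-(\Lambda-\ell)/k-t\eta .
\]
By the choice of $i$, a merged pair is worth at least as much as either pair it replaces, and its deadline is no later.

Let $f_h(u,t)$ be the maximum of $0$ and the worths of the pairs in $K_h(u)$ with deadline at most $t$, rounded down to a multiple of $1/Q$. Then $f_h$ is a sketch at the last node of $h$. The pair inserted last gives
\[
 f_h(u,d(u))\ \geq\ \val-\Lambda/k-\dmax\eta-1/Q\ \geq\ \val-\eps .
\]

It remains to find a continuation of $f_h$. Round each probability in $\sigma(h)$ up or down to a multiple of $1/Q$, keeping the sum equal to $1$. Call the result $\mu$; its support lies in that of $\sigma(h)$. Take $f^y=f_{hy}$. For every $(t,\ell)\in K_h(u)$ we have
\[
 f_{hy}(u,t-1)\ \geq\ F_{hy}(u,t-1)-(\Lambda-\ell)/k-(t-1)\eta-1/Q .
\]
Indeed, the right-hand side is negative if $t=1$. If $t>1$, the pair $(t-1,\ell)$ is present before the merges.

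Replacing $\sigma(h)$ by $\mu$ changes the right-hand side of \eqref{eq-rec} by at most $|U|/Q$. So the right-hand side of \eqref{eq-cont} at $t$ is at least $w_h(u;t,\ell)$. It is also nonnegative and nondecreasing in $t$. Therefore \eqref{eq-cont} holds for all $t$, and the sketches $f_h$ form a closed set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alg}]
Since $|U|,\dmax\leq Q$, there are $Q^{O(J|T|)}$ sketches. For each $\theta\in\{0,1/Q,\dots,1\}$, start with all sketches of value at least $\theta$, and repeatedly delete those without a continuation in the remaining set. This leaves the greatest closed subset. Output the largest $\theta$ for which a sketch at $\su$ survives, together with the associated strategy. Lemma~\ref{lem-sketch} gives $\theta\geq\val-\eps$.

To find a continuation, it suffices to check \eqref{eq-cont} at the at most $J|T|$ jumps of $f$. Process the successors $y$ one at a time, trying all choices of $\mu(y)$ and $f^y$. Keep the set of attainable tuples formed by the probability used so far and the partial right-hand sides at the jumps. All entries are multiples of $Q^{-2}$ in $[0,1]$. So this dynamic program, and the whole algorithm, run in time $Q^{O(J|T|)}$.
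\end{proof}

\section{From formulas to patrolling problems}
\label{app-rounds}

\subsection{The digraph of a formula}

Let $\varphi$ be a CNF with variables $x_1,\dots,x_\nu$. We assume that every variable occurs, and that every clause is nonempty and has distinct variables. We use the textbook Hamiltonian path gadget $H$ from \cite{Sipser}.

The digraph $H$ has vertices $z_0,\dots,z_\nu$ and a vertex for each clause. A variable $x_i$ with $o$ occurrences has its own \emph{row}
\[
 s_0,\ a_1,b_1,\ s_1,\ a_2,b_2,\ s_2,\ \dots,\ a_o,b_o,\ s_o ,
\]
in which consecutive vertices are joined in both directions. There are arcs from $z_{i-1}$ to $s_0$ and $s_o$, and from these two vertices to $z_i$. If the $j$-th occurrence is in the clause $C$, we add $a_j\to C\to b_j$ when it is positive and $b_j\to C\to a_j$ when it is negative. We call $z_{i-1}\to s_0$ the \emph{true arc} of $x_i$.

A satisfying assignment gives a Hamiltonian path from $z_0$ to $z_\nu$ that uses exactly the true arcs of the true variables. It crosses each row in the appropriate direction and makes one detour to each clause. We need a local converse. Given a walk from $z_0$ to $z_\nu$, call $x_i$ \emph{clean} if $z_{i-1}$, $z_i$, the vertices of its row and the clauses containing $x_i$ all occur exactly once.

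\begin{lemma}\label{lem-clean}
Set a variable to true iff the walk uses its true arc. This assignment satisfies every clause whose variables are all clean.
\end{lemma}

\begin{proof}
Let $x_i$ be clean. By symmetry, assume that $z_{i-1}$ is followed by $s_0$. Then $s_o$ is entered from $b_o$ and must be left for $z_i$. Hence $s_0$ is followed by $a_1$.

Suppose inductively that $s_{j-1}$ is followed by $a_j$. Let $C$ be the clause attached to $a_j$ and $b_j$. We claim that $b_j$ is followed by $s_j$, which we already know if $j=o$. If $j<o$, the walk contains $b_js_ja_{j+1}$ or $a_{j+1}s_jb_j$. In the second case both $a_j$ and $b_j$ would have to be followed by $C$, but only one of them has an arc to $C$. So the first case holds, which proves the claim and continues the induction.

Now $a_j$ is followed by $b_j$ or $C$, and $b_j$ is preceded by $a_j$ or $C$. As $C$ occurs once, the walk contains $a_jb_j$ or $a_jCb_j$. Thus a clause can be entered from a clean row only at a true literal. A clause whose variables are all clean is entered from one of their rows.
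\end{proof}

\subsection{Rounds}

Suppose that some variables of $\varphi$ are marked as \emph{test variables}, each with a \emph{window} $k\in\{1,2,3\}$. Give each vertex $y$ of $H$ an integer length $\lambda(y)\geq3$, and put
\[
 W=\sum_{y\in H}\lambda(y),\qquad R=6W,\qquad L=7W .
\]
Add a vertex $\rt$ of length $R$, with arcs $z_\nu\to\rt\to z_0$. The construction has two variants.
\begin{itemize}
\item In the \emph{wide} variant every vertex has two \emph{entries}.
\item In the \emph{narrow} variant we also add a vertex $\idle$ of length $W$, with arcs $\rt\to\idle\to\rt$. The root has two entries, and every other vertex has one.
\end{itemize}
To obtain the environment, replace each vertex $y$ by its entries, all leading to a common path of $\lambda(y)-2$ new nodes. Replace each arc $y\to y'$ by a node, with an edge from the end of the path of $y$ and edges to the entries of $y'$. Getting from an entry of $y$ to an entry of $y'$ then takes $\lambda(y)$ steps.

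The targets are all entries and the nodes of the true arcs of the test variables. The latter are called \emph{test targets} and inherit their windows. Entries of non-root vertices have window $1$. A target with window $k$ has attack length $kL+2W$. The two root entries have attack length $L$, and one of them is $\su$.

A \emph{round} lasts from one visit of a root entry to the next. Its \emph{route} is the sequence of non-root vertices that it passes. The round is \emph{on time} if it takes at most $L$ steps, that is, if its route has total length at most $W$.

\begin{lemma}\label{lem-rounds}
\begin{itemize}
\item[(a)] Consider an attack launched at the start of a round. An attack on a root entry is discovered only if the round is on time and ends in that entry. In particular, $\val\leq1/2$. An attack on a target with window $k$ is discovered only if the target is visited in the next $k$ rounds.
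\item[(b)] Let the defender draw each route when she leaves the path of $\rt$, and choose entries uniformly and independently. Suppose that every route is $\idle$ or a Hamiltonian path of $H$. Suppose also that, given all draws of the first $r$ rounds, every target with window $k$ is visited in rounds $r+1,\dots,r+k$ with probability at least $1/2$, for all $r\geq0$. Then $\val=1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) No target is visited in the first $R-1$ steps of a round. We have $L<2R$, and $kL+2W<(k+1)R$ for $k\leq3$.

(b) Every round takes $L$ steps, so an attack on a root entry is discovered with probability $1/2$. A round whose route has been drawn ends within $W+1$ steps. So an attack on a target with window $k$ lasts through the next $k$ rounds whose routes are not yet drawn. It is discovered with probability at least $1/2$ given all draws so far, and hence also given the history. The conditional distributions of the next node given the history therefore form a $1/2$-safe strategy.
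\end{proof}

\section{A matching lower bound}
\label{app-hard}

\subsection{Branching sets}

Consider a digraph $G$ on $\{0,1\}^\ell$ whose arcs are recognized by a circuit of size $O(\ell)$. The \emph{colour} of a vertex is its first bit. A nonempty set $S$ of vertices is \emph{branching} if every $x\in S$ has successors of both colours in $S$.

\begin{lemma}\label{lem-branch}
For every language decidable in time $2^{O(m)}$, an input of length $m$ can be converted in polynomial time into such a digraph with $\ell=O(m)$, which has a branching set iff the input is in the language.
\end{lemma}

\begin{proof}
By \cite{CKS}, the language is accepted by an alternating machine in linear space. We may assume that it halts on every path and that each nonhalting configuration $C$ has two successors $C_0,C_1$. The vertices are triples $(b,e,C)$ with bits $b,e$. For all bits $b,b',b''$ we include the following arcs:
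\begin{itemize}
\item from $(b,0,C)$ to $(0,1,C)$ and to $(1,1,C_{\mathrm{init}})$;
\item from $(b,1,C)$ to $(b',0,C_{b'})$ if $C$ is universal, to $(b',0,C_{b''})$ if $C$ is existential, and to $(b',0,C)$ if $C$ halts and accepts.
\end{itemize}
If the machine accepts, the triples whose configuration is reachable and leads to acceptance form a branching set. Conversely, every branching set contains $(1,1,C_{\mathrm{init}})$. By induction on the height of the computation tree, it contains no triple whose configuration is reachable and leads to rejection.
\end{proof}

\subsection{The reduction}

Spielman \cite{Spielman} gives systematic binary codes of constant rate and constant relative distance $\delta>0$, with linear-size encoding circuits constructible in polynomial time. For $x\in\{0,1\}^\ell$, let $\langle x\rangle$ consist of three copies of the codeword of $x$ and three copies of its complement. This string has length $m=O(\ell)$ and weight $m/2$. If $x\neq y$, there are at least $\delta m/2$ places where $\langle x\rangle$ has $0$ and $\langle y\rangle$ has $1$.

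A \emph{record} is a tuple $(p,a,x,x')$, where $p\in\Z_3$ is its \emph{phase}, $a\in\{1,2,3\}$, and $x\to x'$ is an arc of $G$. We call $x$ its \emph{tail} and $x'$ its \emph{head}. Its \emph{colour} is the colour of its head.

The \emph{pattern} of a record consists of $18$ \emph{fields} of $m$ bits each. They are indexed by $q\neq q'\in\Z_3$ and $b\in\{0,1\}$, and each has a window.
\begin{itemize}
\item $\Clock_q$ has window $3$. It is $1^m$ if $p=q$, and $0^m$ otherwise.
\item $\Copy_q$ has window $2$. It is $\langle x'\rangle$ if $p=q$, the complement of $\langle x\rangle$ if $p=q+1$, and $1^m$ if $p=q+2$.
\item $\Coin_{q,q',b}$ has window $2$. If $p=q$, it is $1^m$ when the colour is $b$ and $0^m$ otherwise. If $p=q'$, it has zeros in its $a$-th third and ones elsewhere. In the remaining phase it is $1^m$.
\end{itemize}
A record can be read off its pattern. So the patterns are recognized by a circuit of size $O(\ell)$ with $K=18m$ inputs. We apply to this circuit the short PCP of proximity of Dinur, which builds on \cite{BS}. In the following statement, each constraint of constant size has been written as a constant number of clauses.

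\begin{theorem}[\cite{Dinur}]\label{thm-pcpp}
For every $\kappa>0$ there are $\gamma_0>0$ and a polynomial-time algorithm with the following property. It converts a circuit of size $s$ into a 3-CNF $\psi$ with $s(\log s)^{O(1)}$ clauses, over the inputs of the circuit and further variables. Every accepted input extends to a satisfying assignment. If an assignment violates at most a $\gamma_0$-fraction of the clauses, then its input part is within relative distance $\kappa$ of an accepted input.
\end{theorem}

We take $\kappa$ to be a sufficiently small absolute constant. The constants hidden in $O(\kappa)$ below depend only on $\delta$.

Let $\psi$ have $M$ clauses. By repeating them we may assume $M\geq K$. We now apply the expander replacement of \cite{PY}. Replace every variable by a cloud with one copy per occurrence. Add $2\lceil M/K\rceil$ further copies to the cloud of each input. These are the test variables, and they get the window of their field. Put a bounded-degree expander on each cloud, and express equality along each of its edges by two clauses.

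The resulting formula $\varphi$ has $\Theta(M)$ clauses and $\Theta(M)$ test variables, and each variable occurs $O(1)$ times. If an assignment violates $V$ clauses of $\varphi$, then $O(V)$ copies differ from the majority of their cloud, by expansion. The majorities therefore violate $O(V)$ clauses of $\psi$.

Our patrolling problem is the narrow variant for $\varphi$, with $\lambda(y)=3$ for all $y\in H$. Let $N=\Theta(M)$ be the number of vertices of $H$. The problem has $n=\Theta(N)\leq\ell(\log\ell)^{O(1)}$ nodes, and $\dmax=O(n)$.

\begin{lemma}\label{lem-decode}
There is a constant $0<\gamma\leq1$ with the following property. For every on-time route through $H$ that misses at most $\gamma N$ vertices, there is a record such that all but a $2\kappa$-fraction of the test targets are visited iff their bit in its pattern is $1$.
\end{lemma}

\begin{proof}
The route has at most $N$ vertices, counted with multiplicity. So at most $\gamma N$ vertices are repeated, and at most $6\gamma N$ variables are not clean. By Lemma~\ref{lem-clean}, the assignment of the route violates $O(\gamma M)$ clauses of $\varphi$. For small $\gamma$, Theorem~\ref{thm-pcpp} shows that the majorities of the input clouds are within relative distance $\kappa$ of a pattern. For small $\gamma$, also at most a $\kappa$-fraction of the test variables differ from their majority.
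\end{proof}

Fix such a record for each of these routes, and put $\eps_0=\kappa\gamma/4$.

\begin{lemma}\label{lem-yes}
If $G$ has a branching set $S$, then $\val=1/2$.
\end{lemma}

\begin{proof}
Fix $x_0\in S$. In round $r$ the defender draws a colour and an index $a_r$, uniformly and independently. She picks a successor $x_r\in S$ of $x_{r-1}$ with that colour and forms the record $(r\bmod3,a_r,x_{r-1},x_r)$. Then she tosses another fair coin. On one outcome she takes the idle route. On the other she takes a Hamiltonian path that visits exactly the test targets whose bit in the pattern is $1$.

We check the condition of Lemma~\ref{lem-rounds}(b). Each non-root entry is visited with probability $1/2$. The condition also holds for any test target whose bit is surely $1$ in one of the records in its window. This covers the fields $\Clock_q$ and $\Copy_q$. It covers $\Coin_{q,q',b}$ unless the next two phases are $q$ and $q'$ in some order. In that case the two rounds visit the target independently, with probabilities $1/4$ and $1/3$. The total is $1-\frac34\cdot\frac23=\frac12$.
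\end{proof}

\subsection{Extracting a branching set from a strategy}

\begin{lemma}\label{lem-no}
Suppose that $\sigma$ is $(1/2-\eps_0)$-safe after some relevant history. Then $G$ has a branching set $S$. If $\sigma$ is finite-memory, then it has at least $|S|/2$ memory states.
\end{lemma}

\begin{proof}
By extending the history, we may assume that it ends in a root entry. We number the rounds from there. A \emph{position} is a relevant extension of this history by a whole number of rounds.

\smallskip\noindent\emph{Step 1: one round.}
Call a round \emph{good} if its route is as in Lemma~\ref{lem-decode}. A good round has a record. Call a round \emph{faulty} if it is neither idle nor good. If a round never ends, we regard it and all later rounds as faulty.

Apply Lemma~\ref{lem-rounds}(a) at any position. The next round is on time with probability at least $1-2\eps_0$. It is idle with probability at least $1/2-\eps_0$. It visits any given vertex of $H$ with probability at least $1/2-\eps_0$. So it enters $H$ and misses that vertex with probability at most $2\eps_0$. By Markov's inequality, it is faulty with probability at most $2\eps_0+2\eps_0/\gamma\leq\kappa$. Consequently the probabilities of an idle round and of a good round both lie in $[1/2-2\kappa,\,1/2+\kappa]$.

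For a field $\Phi$ with window $k$, let $\cov(\Phi)$ be the fraction of its bits that equal $1$ in the pattern of some good round among the next $k$ rounds. With probability at least $1-3\kappa$, none of these rounds is faulty. In that case the fraction of the test targets of $\Phi$ that they visit is at most $\cov(\Phi)+3\cdot18\cdot2\kappa$. So at every position,
\begin{equation}\label{eq-cov}
 \Exp[\cov(\Phi)]\ \geq\ 1/2-O(\kappa).
\end{equation}

\smallskip\noindent\emph{Step 2: three rounds.}
Two records with different phases can be ordered in exactly one way so that their phases are $q$ and $q+1$. Call them \emph{linked} if, in this order, the head of the first is the tail of the second.

Consider the next three rounds at some position. They have a \emph{clash} if two of them are good and have the same phase. They have a \emph{break} if all are good, there is no clash, and the last two are not linked.

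Summing \eqref{eq-cov} over the three clock fields shows that the expected number of distinct phases of good rounds is at least $3/2-O(\kappa)$. The expected number of good rounds is at most $3/2+3\kappa$. So a clash has probability $O(\kappa)$.

Now suppose that the first round is good, and write its phase as $q+2$. Let $Z$ count the good rounds among the other two. At the position after the first round we have
\[
 \cov(\Copy_q)\ \leq\ Z/2-(\delta/2)\,\ind{\text{break}}+\ind{\text{clash}} .
\]
Indeed, without a clash each good round covers exactly half of the field, and a break leaves a $\delta/2$-fraction uncovered. Take expectations, using \eqref{eq-cov} and $\Exp[Z]\leq1+2\kappa$, and then average over the first round. This shows that a break has probability $O(\kappa)$.

For $j\geq3$, let $B_j$ be the event that rounds $j-2,j-1,j$ contain a faulty round, a clash or a break. Let $B_j=\emptyset$ for $j<3$. We have found a positive $\eta=O(\kappa)$ such that
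\begin{equation}\label{eq-bad}
 \Pr[B_{r+3}\mid h]\leq\eta\qquad\text{for every position $h$ with $r$ rounds.}
\end{equation}

\smallskip\noindent\emph{Step 3: calm positions.}
Call a position $h$ with $r$ rounds \emph{calm} if
\[
 \Pr[B_{r+i}\mid h]\leq100^{3-i}\eta\qquad(i=0,1,2).
\]
The initial position is calm. For small $\kappa$ we have $100^3\eta<1$. Since $h$ determines whether $B_r$ occurs, $B_r$ has not occurred at a calm position.

Let $h$ be calm. Together with \eqref{eq-bad}, this gives $\Pr[B_{r+1+i}\mid h]\leq100^{2-i}\eta$ for $i=0,1,2$. By Markov's inequality, the next round leads to a position that is not calm with probability at most $3/100$.

Call a position \emph{ready} if it is calm, has at least three rounds, and its last two rounds are good. Ready positions exist, because every calm position extends to a calm one by a good round.

\smallskip\noindent\emph{Step 4: both colours occur.}
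Let $h$ be ready, with $r$ rounds. Its last two rounds have different phases. Let $q'$ be the phase of round $r-1$, and let $q$ be the phase that neither of the two has.

Given $h$, the event $B=B_{r+1}\cup B_{r+2}$ has probability $O(\kappa)$. Outside $B$, neither of the next two rounds is faulty. Moreover, round $r+1$ has phase $q$ if it is good, and round $r+2$ has phase $q'$ if both are good. So for each colour $b$,
\begin{align*}
 \cov(\Coin_{q,q',b})\ \leq\ {}&\ind{r+1\text{ is good with colour }b}+\tfrac23\,\ind{r+1\text{ and }r+2\text{ are good}}\\
 &+\ind{r+1\text{ is idle and }r+2\text{ is good}}+\ind{B}.
\end{align*}
By \eqref{eq-cov} and Step 1, round $r+1$ is good with colour $b$ with probability at least
\[
 \tfrac12-\tfrac23\cdot\tfrac14-\tfrac14-O(\kappa)=\tfrac1{12}-O(\kappa)>\tfrac3{100}.
\]
By Step 3, $h$ therefore extends to a ready position by one round of either colour. In both extensions $B_{r+1}$ does not occur. So the new record has phase $q$ and is linked to the record of round $r$.

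Let $p$ be the phase of round $r$. If $q=p-1$, both new records would have the tail of round $r$ as their head, although their colours differ. Hence $q=p+1$, and both new records have the head of round $r$ as their tail. It follows that the set $S$ of the heads of the last records of ready positions is branching.

\smallskip\noindent\emph{Step 5: memory.}
At a ready position with last head $x$, the next round is good with tail $x$ with probability at least $1/2-O(\kappa)$. It is good with another tail with probability $O(\kappa)$. So the distribution of the next route determines $x$. For a finite-memory strategy, this distribution depends only on the memory state and on the current root entry. Hence there are at least $|S|/2$ memory states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
If $G$ has a branching set, then $\val=1/2$ by Lemma~\ref{lem-yes}. Otherwise $\val<1/2-\eps_0$, by Proposition~\ref{prop-safe} and Lemma~\ref{lem-no}.

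(a) Apply Lemma~\ref{lem-branch} to an \EXP-complete language decidable in time $2^{O(m)}$. Membership in \EXP{} follows from Theorem~\ref{thm-alg}.

(b) By the time hierarchy theorem, some language is decidable in time $2^{O(m)}$ but not in time $O(2^m)$. Its instances reduce to patrolling problems with $n\leq m(\log m)^{O(1)}$. For large $c$ we have $n/\log^cn=o(m)$.

(c) Let $G$ have the arcs $(b,x)\to(b',x+1)$ for all bits $b,b'$ and all $x\in\Z_{2^{\ell-1}}$. Its only branching set is the set of all $2^\ell$ vertices. By Lemmas~\ref{lem-yes}, \ref{lem-fm}(a) and~\ref{lem-no}, an $\eps_0$-optimal finite-memory strategy has at least $2^{\ell-1}$ memory states. Again $n\leq\ell(\log\ell)^{O(1)}$.
\end{proof}

\section{The exact value and optimal strategies}
\label{app-exact}

\begin{definition}
A \emph{tree system} consists of a finite alphabet $\Sigma$, a dimension $m$, and, for each $a\in\Sigma$, a finite set $I_a$ of affine functions on $\mathbb{R}^m\times\mathbb{R}^m$ with integer coefficients. A \emph{solution} is a map $\xi:\Sigma^*\to[-1,1]^m$ such that $g(\xi(w),\xi(wa))\geq0$ for all $w\in\Sigma^*$, $a\in\Sigma$ and $g\in I_a$.
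\end{definition}

\subsection{From tree systems to patrolling problems}

\begin{lemma}\label{lem-tree}
From a tree system one can compute a patrolling problem with $\val\leq1/2$ and the following properties. If the system has a solution, then $\val=1/2$. Every $1/2$-safe strategy yields a solution, which is computable if the strategy is.
\end{lemma}

\begin{proof}
\emph{Construction.}
Let $M$ be a positive integer that bounds $|g|$ on $[-1,1]^{2m}$ for all functions $g$ of the system. A \emph{symbol} is a triple $q=(s,a,j)$ in
\[
 \Gamma=\{-1,1\}^m\times\Sigma\times\{1,\dots,2M\}.
\]
For $b\in\Sigma$ and $g\in I_b$, and for symbols $q=(s,a,j)$ and $q'=(s',a',j')$, put $f_{b,g}(q,q')=\ind{a=b}\,g(s,s')$.

In this appendix a \emph{record} is a tuple $(p,q,i,q',i')\in\Z_3\times(\Gamma\times\Z_4)^2$. We say that it has \emph{phase} $p$, \emph{reads} $q$ and \emph{writes} $q'$. We use four kinds of tests, where $\pi$ ranges over $\Z_3$.
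\begin{itemize}
\item[(T1)] For each $\pi$ and each two-element set $e\subseteq\Z_4$ there is a test with window $3$. A record passes iff $p=\pi$ and $i'\in e$.
\item[(T2)] For each $X\subseteq\Gamma$ that contains exactly half of the symbols with any given first component, there is a test with window $1$. A record passes iff $q'\in X$.
\item[(T3)] For each $\pi$ and each map $z:\Gamma\to\Z_4$ there is a test with window $2$. A record passes iff $p=\pi$ and $z(q')=i'$, or $p=\pi+1$ and $z(q)=i$, or $p=\pi+2$.
\item[(T4)] For each $\pi$ and each $f=f_{b,g}$ there is a test with window $2$. A record passes iff $p=\pi+1$ and $j'\leq M+f(q,q')$, or $p=\pi+2$.
\end{itemize}
Let $\varphi$ have a variable for each record and a test variable for each test. Its clauses say that exactly one record is selected, and that a test variable is true iff the selected record passes the test. Enumerate the vertices of $H$ as $y_1,\dots,y_N$, put $\lambda(y_t)=2^{t+1}$, and take the wide variant. Then $\val\leq1/2$ by Lemma~\ref{lem-rounds}(a).

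\smallskip\noindent\emph{From a solution to a strategy.}
Fix $q_0$ and $i_0$ arbitrarily. In round $r$ the defender draws $q_r=(s_r,a_r,j_r)$ and $i_r\in\Z_4$. Given the past, the four components are independent, $s_r$ has mean $\xi(a_1\cdots a_{r-1})$, and the others are uniform. She follows a Hamiltonian path for the record
\[
 (r\bmod3,\ q_{r-1},\ i_{r-1}+1,\ q_r,\ i_r).
\]
We check the condition of Lemma~\ref{lem-rounds}(b) after $r$ rounds. For entries and for tests (T1) and (T2), the probability is $1/2$. Tests (T3) and (T4) are passed surely unless the next two phases are $\pi,\pi+1$. In that case (T3) is passed iff $z(q_{r+1})\in\{i_{r+1},i_{r+1}+1\}$, which has probability $1/2$. With $w=a_1\cdots a_r$, test (T4) is passed with probability
\[
 \frac12+\frac{\Exp[f_{b,g}(q_{r+1},q_{r+2})]}{2M}\ =\ \frac12+\frac{g(\xi(w),\xi(wb))}{2M|\Sigma|}\ \geq\ \frac12 .
\]

\smallskip\noindent\emph{From a strategy to a solution.}
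Let $\sigma$ be $1/2$-safe. In the following steps we apply Lemma~\ref{lem-rounds}(a) after an arbitrary relevant history consisting of whole rounds.

\smallskip\noindent\emph{Step 1: every route is Hamiltonian.}
The two root entries force the next round to be on time. We show by downward induction on $t$ that it surely visits $y_t$ exactly once. Suppose that it surely visits $y_{t+1},\dots,y_N$. Since $2\lambda(y_t)>\lambda(y_1)+\dots+\lambda(y_t)$, it visits $y_t$ at most once. So the visits of the two entries of $y_t$ are disjoint events. Each has probability at least $1/2$, and hence one of them occurs.

By Lemma~\ref{lem-clean}, each round thus selects a record and visits exactly the targets of the tests which that record passes.

\smallskip\noindent\emph{Step 2: any three consecutive phases are distinct.}
There are $18$ tests (T1), and a record passes three of them. The next three rounds pass at least nine of them in expectation, so they surely pass nine. Two records with the same phase pass a common test, so the three phases differ.

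\smallskip\noindent\emph{Step 3: in the next written symbol, $(a,j)$ is uniform and independent of $s$.}
The sets $X$ in (T2) are closed under complement, so each has probability exactly $1/2$. Take two symbols with the same first component, and a set $X$ containing just one of them. Exchanging the two symbols gives another such set. So they are equally likely.

\smallskip\noindent\emph{Step 4: symbols are read correctly.}
After $r\geq2$ rounds, the next two phases are determined by Step 2. They are $\pi$ and $\pi+1$ in some order. Compare the symbol written in phase $\pi$ with the symbol read in phase $\pi+1$. The two records together pass at most half of the tests (T3) for $\pi$. If the two symbols differ, they pass only a $7/16$-fraction. So the symbols surely agree.

If phase $\pi+1$ came first, the symbol written in round $r+2$ would be determined after round $r+1$. This contradicts Step 3. So the order is $\pi,\pi+1$, and round $r+2$ reads what round $r+1$ writes.

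\smallskip\noindent\emph{Step 5: the solution.}
Let $q_r=(s_r,a_r,j_r)$ be the symbol written in round $r$. By (T4) and Steps 3 and 4, after any $r\geq2$ rounds we have
\begin{equation}\label{eq-f}
 \Exp[f_{b,g}(q_{r+1},q_{r+2})]\geq0\qquad(b\in\Sigma,\ g\in I_b).
\end{equation}
For $w\in\Sigma^*$ and $r=|w|+2$, let $A_w$ be the event $a_3\cdots a_r=w$. It has probability $|\Sigma|^{-|w|}$. Put $\xi(w)=\Exp[s_{r+1}\mid A_w]$.

Average \eqref{eq-f} over the histories in $A_w$. Given $A_w$, the letter $a_{r+1}$ is uniform and independent of $s_{r+1}$. Since $g$ is affine, the average equals $g(\xi(w),\xi(wb))/|\Sigma|$. Thus $\xi$ is a solution.

Every round has $L$ steps. So each coordinate of $\xi(w)$ is an effectively given polynomial in finitely many probabilities of $\sigma$, and $\xi$ is computable if $\sigma$ is.
\end{proof}

\subsection{From Diophantine sets to tree systems}

For $P\in\Z[X_0,\dots,X_k]$, let $A(P)$ be the set of all integers $n_0\geq0$ such that $P(n_0,\dots,n_k)=0$ for some integers $n_1,\dots,n_k\geq0$. By the Davis--Putnam--Robinson--Matiyasevich theorem, every recursively enumerable set has this form \cite{Mat}. We use the standard fact that incrementing a variable acts linearly on monomials.

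\begin{lemma}\label{lem-dio}
From $P_0,P_1\in\Z[X_0,\dots,X_k]$ one can compute a tree system that has a solution iff $A(P_0)\cap A(P_1)=\emptyset$. If it has a computable solution, then some decidable set contains $A(P_1)$ and is disjoint from $A(P_0)$.
\end{lemma}

\begin{proof}
Let $D\geq1$ bound the degrees of $P_0^2$ and $P_1^2$, and let $\Sigma=\{\#,0,\dots,k\}$. A vector $v$ has a coordinate $v_\mu$ for each monomial $\mu$ of degree at most $D$, including $\mu=1$, and one more coordinate $v_*$. For a polynomial $P$ of degree at most $D$, let $P[v]$ be the linear form obtained by replacing each $\mu$ by $v_\mu$.

We impose the following constraints on $v=\xi(w)$ and $v'=\xi(wa)$, with denominators cleared. Here $e_a$ is the $a$-th unit vector.
\begin{itemize}
\item If $a=\#$, then $v'_\mu=\mu(0)$ for all $\mu$.
\item If $a\in\{0,\dots,k\}$, then $v'_\mu=2^{-D}\,\mu(X+e_a)[v]$ for all $\mu$.
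\item If $a\in\{1,\dots,k\}$, then also $v'_*=2^{-D}v_*$.
\item For every $a$, we require $0\leq v'_*\leq P_0^2[v']$ and $0\leq v'_1-v'_*\leq P_1^2[v']$.
\end{itemize}

Suppose that the two sets are disjoint. For a word $w$, let $\mathbf{n}=(n_0,\dots,n_k)$ count the letters after the last $\#$, or all letters if there is no $\#$. Let $t=n_0+\dots+n_k$, and put
\[
 \xi(w)_\mu=2^{-Dt}\mu(\mathbf{n}),\qquad \xi(w)_*=2^{-Dt}\,\ind{n_0\in A(P_1)} .
\]
These numbers lie in $[0,1]$ and satisfy the first three constraints. If $n_0\in A(P_1)$, then $P_0(\mathbf{n})^2\geq1$. Otherwise $P_1(\mathbf{n})^2\geq1$. So the last constraint holds too.

Conversely, let $\xi$ be a solution, and put $\alpha_n=2^{Dn}\xi(\#0^n)_*$. The last constraint for the word $\#0^{n_0}1^{n_1}\cdots k^{n_k}$ says that
\[
 0\leq\alpha_{n_0}\leq P_0(\mathbf{n})^2\qquad\text{and}\qquad0\leq1-\alpha_{n_0}\leq P_1(\mathbf{n})^2 .
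\]
Hence $\alpha_n=0$ on $A(P_0)$ and $\alpha_n=1$ on $A(P_1)$, and the sets are disjoint. If $\xi$ is computable, approximate $\alpha_n$ within $1/3$ and accept $n$ iff the result exceeds $1/2$. This decides a separating set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
We have $\val<1/2$ iff, for some $j\geq2$, the algorithm of Theorem~\ref{thm-alg} with $\eps=1/j$ returns $\theta<1/2-1/j$. So the problem whether $\val\geq1/2$ is in $\Pi^0_1$.

By Lemmas~\ref{lem-tree} and~\ref{lem-dio} and Proposition~\ref{prop-safe}, we can compute from $P_0$ and $P_1$ a patrolling problem with $\val\leq1/2$, where equality holds iff $A(P_0)\cap A(P_1)=\emptyset$. For $P_1=0$, this says that $P_0$ has no zero in nonnegative integers. That question is $\Pi^0_1$-hard \cite{Mat}.

Finally, choose $P_0$ and $P_1$ so that $A(P_0)$ and $A(P_1)$ are disjoint and recursively inseparable. For example, take the indices of the machines that halt on their own index with output $0$ and $1$, respectively. Then $\val=1/2$. A computable optimal strategy would be $1/2$-safe. It would yield a computable solution, and hence a decidable separating set. So no optimal strategy is computable. By Lemma~\ref{lem-fm}(b), no optimal strategy is finite-memory.
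\end{proof}

\end{document}
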